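\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\bf On the exact law of eigenvector self-overlaps in real and complex
Ginibre ensembles: combining a one-row rescaling with permutation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Fyodorov's finite-$N$ formulas for the joint
probability density (JPD) of an eigenvalue and its eigenvector self-overlap,
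both for real eigenvalues of real Ginibre matrices and for complex Ginibre
matrices. Rescaling one row of a Gaussian matrix turns the JPD into a moment
of a characteristic polynomial in which one diagonal entry has been altered.
By permutation symmetry, the effect of this alteration can be read off from
the ordinary second or fourth moment. The proof uses no Laplace transforms,
anticommuting variables, duality formulas or computer algebra. In the complex
case it yields a three-term expression, which we also convert to the
original form.
\end{abstract}

\section{Introduction}

Let $\F=\R$ or $\F=\C$, and put $\beta=1$ or $\beta=2$ accordingly. We write
$|\cdot|$ for the Euclidean norm, a star for the conjugate transpose, and
$dz$ for Lebesgue measure on $\F$. Suppose that an $N\times N$ matrix has
simple eigenvalues $\lambda_a$, with right and left eigenvectors normalized
by $\mathbf{l}_a^*\mathbf{r}_a=1$. The \emph{self-overlap}
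$\mathcal{O}_{aa}=|\mathbf{l}_a|^2|\mathbf{r}_a|^2\ge1$ is the squared
condition number of $\lambda_a$. It is unchanged by unitary conjugation of
the matrix.

The Ginibre matrix $G_N$ over $\F$ has the density
$(\beta/2\pi)^{\beta N^2/2}e^{-\frac{\beta}{2}\Tr GG^*}$. Its entries are thus
independent standard real or complex Gaussians. Angular brackets will denote
expectations. We study the JPD $\mathcal{P}_\beta(t,z)$ defined by
\begin{equation}\label{JPD}
\Big\langle\sum_{a:\ \lambda_a\in\F}\varphi(\mathcal{O}_{aa}-1,\lambda_a)
\Big\rangle
=\int_\F\int_0^\infty\varphi(t,z)\,\mathcal{P}_\beta(t,z)\,dt\,dz
\end{equation}
for all measurable $\varphi\ge0$. Its total mass is the mean number of
eigenvalues of $G_N$ in $\F$.

The statistical study of overlaps began with Chalker and Mehlig \cite{CM},
who computed their means for $\beta=2$. In the same ensemble Bourgade and
Dubach \cite{BD} represented $\mathcal{O}_{aa}$, given the spectrum, as a
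product of independent variables, and deduced its limit law in the bulk.
Fyodorov \cite{F} found $\mathcal{P}_1$ and $\mathcal{P}_2$ exactly, for all
$N$ and $z$. He wrote their Laplace transforms as averaged ratios of
determinants and evaluated these by supersymmetry, with computer algebra in
the last step for $\beta=2$. Fyodorov, Grela and Strahov \cite{FGS} obtained
the complex average in another way, from the theory of a chiral ensemble with
a source. The method of \cite{F} has since been adapted to other models, see
e.g.\ \cite{FT,WCF,Z}.

The work closest to ours is that of Osman \cite{O}, who proved that the bulk
and edge limits of the JPD are universal. In treating Gauss-divisible
matrices he dispensed with the Laplace transform and removed the ratio of
determinants by a change of variables, before proceeding to an asymptotic
analysis. We also start from such a change of variables. We then show that
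for Ginibre matrices two symmetry arguments lead from there to the exact
formulas.

Section 2 states the results and describes the method. Section 3 reduces the
JPD, for both values of $\beta$ at once, to moments of the characteristic
polynomial, and settles the real case. Section 4 settles the complex case.

\section{Discussion of the main results}

Throughout the paper $N\ge2$ and $t>0$, and we abbreviate
\begin{equation}\label{nxy}
n=N-1,\qquad x=|z|^2,\qquad y=\frac{xt}{1+t},\qquad\text{so that}\quad
x-y=\frac{x}{1+t}.
\end{equation}

\subsection{Real Ginibre ensemble}

\begin{theorem}[{\cite[Theorem 2.1]{F}}]\label{T1}
For $\beta=1$ and $z\in\R$,
\begin{equation}\label{real}
\mathcal{P}_1(t,z)=\frac{e^{-\frac{z^2}{2}\left(1+\frac{t}{1+t}\right)}}
{2\sqrt{2\pi}}\,\frac{t^{\frac{N-3}{2}}}{(1+t)^{\frac{N+1}{2}}}
\sum_{k=0}^{N-1}\frac{z^{2k}}{k!}\left[N-1-k+\frac{k}{1+t}\right].
\end{equation}
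\end{theorem}

\subsection{Complex Ginibre ensemble}

With $\Gamma(k,x)=\int_x^\infty u^{k-1}e^{-u}\,du$, set
\begin{align*}
d_1^{(N)}&=\Gamma(N-1,x)\Gamma(N+1,x)-\Gamma(N,x)^2,\\
d_2^{(N)}&=\Gamma(N-1,x)\Gamma(N+2,x)-\Gamma(N,x)\Gamma(N+1,x).
\end{align*}

\begin{theorem}\label{T2}
For $\beta=2$ and $z\in\C$,
\begin{equation}\label{complex}
\mathcal{P}_2(t,z)=\frac{e^{\frac{x}{1+t}}}{\pi(N-1)!(N-2)!}\,
\frac{t^{N-2}}{(1+t)^{N+1}}
\left[d_1^{(N+1)}-y\,d_2^{(N)}+y^2d_1^{(N)}\right].
\end{equation}
The expression in square brackets is equal to
\begin{equation}\label{original}
D_1^{(N)}+\frac{x}{1+t}\,D_2^{(N)}+\frac{x^2}{(1+t)^2}\,d_1^{(N)},
\end{equation}
where
\begin{align*}
D_1^{(N)}&=x^2(N-1)(N-2)d_1^{(N-1)}+\big[(N-1)N-2x(N+x)\big]d_1^{(N)}\\
&\qquad-x(N-2)(N-x)d_2^{(N-1)}+x\,d_2^{(N)},\\
D_2^{(N)}&=2N d_1^{(N)}-x(N-2)d_2^{(N-1)},
\end{align*}
and terms containing the factor $N-2$ are omitted when $N=2$.
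\end{theorem}

In the form \eqref{original} this is \cite[Theorem 2.3]{F}. The shorter form
\eqref{complex} is the one our proof produces directly.

\subsection{Discussion of the method}

The only average we have to compute is the moment
\begin{equation}\label{M}
M_n(x)=\av{|\det(zI_n-G_n)|^{2\beta}},\qquad M_0=1.
\end{equation}
The reduction to it has two steps. After a partial Schur decomposition, $t$
is the squared length of a vector $\mathbf{b}$. By rotation invariance we may
point $\mathbf{b}$ along a coordinate axis, and then it merely rescales one
row of $zI_n-G_n$. Up to explicit factors, the JPD is therefore \eqref{M}
with one diagonal $z$ replaced by $z/\sqrt{1+t}$ (Proposition \ref{row}).

This average is a polynomial of degree $\beta\le2$ in the squared modulus of
the altered entry. Its value at $x$ is $M_n$, its derivative there is
$M_n'/n$ by permutation symmetry, and its leading coefficient is $M_{n-1}$.
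These three data determine it (Proposition \ref{taylor}).

The two steps replace the supersymmetric calculations of \cite{F} and the
chiral ensemble of \cite{FGS}. The second step also avoids the duality
formulas by which determinant moments with a non-scalar shift are usually
evaluated, see \cite{LZ,For}.

The remaining ingredients are classical. The Jacobian of the partial Schur
decomposition is in \cite{EKS} for $\beta=1$ and in \cite{FK} for $\beta=2$;
see \cite{FKR} for a Kac--Rice alternative. The moments $M_n$ are well known,
see e.g.\ \cite{AV,For}. We prove all of these below, so that the only random
matrix result we quote is Ginibre's eigenvalue density \eqref{gin}. We do not
repeat the passage to the bulk and edge limits made in \cite{F}. As there,
non-real eigenvalues of real matrices are not treated.

\section{Proof of Theorem \ref{T1}}

In Sections 3.1--3.3 both $\beta=1$ and $\beta=2$ are allowed.

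\subsection{Partial Schur decomposition}

\begin{proposition}\label{schur}
Let $A=zI_n-G_n$, and let $\mathbf{w}\in\F^n$ be an independent standard
Gaussian row vector. The left-hand side of \eqref{JPD} equals
\begin{equation}\label{schureq}
c_\beta\int_\F e^{-\beta x/2}
\av{|\det A|^\beta\,\varphi\big(|\mathbf{w}A^{-1}|^2,z\big)}dz,
\qquad c_1=\frac{1}{2^{N/2}\Gamma(N/2)},\quad c_2=\frac{1}{\pi\,n!}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell$ range over the lines in $\F^N$ not orthogonal to the first
coordinate axis. The Gram--Schmidt process gives an orthogonal or unitary
matrix $U$, smooth in $\ell$, whose first column spans $\ell$. Consider the
map
\[
(\ell,z,\mathbf{w},B)\longmapsto G=UTU^*,\qquad
T=\begin{pmatrix}z&\mathbf{w}\\0&B\end{pmatrix}.
\]
Almost every $G$ has simple spectrum and no eigenvector with first coordinate
zero. Such a $G$ has exactly one preimage for each of its eigenvalues
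$z\in\F$. The corresponding right and left eigenvectors of $T$ are
$(1,0,\dots,0)^T$ and the row $\big(1,\mathbf{w}(zI_n-B)^{-1}\big)$. Hence the
self-overlap is $1+|\mathbf{w}(zI_n-B)^{-1}|^2$.

Put $\Omega=U^*dU$, and let $\omega$ be its lower left $n\times1$ block. This
block gives orthonormal coordinates for the displacement of $\ell$ in the
projective space $S^{\beta N-1}/S^{\beta-1}$, whose volume is
$V=\pi^{\beta n/2}\Gamma(\beta/2)/\Gamma(\beta N/2)$. In
\[
U^*\,dG\,U=dT+\Omega T-T\Omega
\]
the lower left block is $(zI_n-B)\omega$. The other blocks are $dz$,
$d\mathbf{w}$, $dB$ plus terms linear in $d\ell$. The differential is thus
block triangular, and the Jacobian is $|\det(zI_n-B)|^\beta$.

Finally, $\Tr GG^*=|z|^2+|\mathbf{w}|^2+\Tr BB^*$. Change variables, counting
preimages, integrate out $\ell$, and normalize the Gaussian weights of
$\mathbf{w}$ and $B$. This gives \eqref{schureq} with
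$c_\beta=(\beta/2\pi)^{\beta N/2}V$.
\end{proof}

\subsection{Rescaling one row}

\begin{proposition}\label{row}
We have
\begin{equation}\label{roweq}
\mathcal{P}_\beta(t,z)=C_\beta\,
\frac{t^{\frac{\beta n}{2}-1}\,e^{-\frac{\beta}{2}(x+y)}}
{(1+t)^{\frac{\beta n}{2}+\beta}}
\av{\Big|\det\Big(\diag\big(\tfrac{z}{\sqrt{1+t}},z,\dots,z\big)-G_n\Big)
\Big|^{2\beta}},
\end{equation}
where $C_1^{-1}=2\sqrt{2\pi}\,(n-1)!$ and $C_2^{-1}=\pi\,n!\,(n-1)!$.
\end{proposition}

\begin{proof}
Given $A$, which is almost surely invertible, the row
$\mathbf{b}=\mathbf{w}A^{-1}$ has the density
$(\beta/2\pi)^{\beta n/2}|\det A|^\beta e^{-\frac\beta2|\mathbf{b}A|^2}$. So
the average in \eqref{schureq} is
\[
\Big(\frac{\beta}{2\pi}\Big)^{\beta n/2}\int_{\F^n}\varphi(|\mathbf{b}|^2,z)
\av{|\det A|^{2\beta}e^{-\frac\beta2|\mathbf{b}A|^2}}d\mathbf{b}.
\]
The law of $A$ is invariant under orthogonal or unitary conjugation, so the
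last average depends on $\mathbf{b}$ only through $t=|\mathbf{b}|^2$. We
evaluate it at $\mathbf{b}=\sqrt t\,\mathbf{e}$, where
$\mathbf{e}=(1,0,\dots,0)$. Then $\mathbf{b}A=\sqrt t\,\mathbf{u}$, where
$\mathbf{u}$ is the first row of $A$. Polar coordinates replace $d\mathbf{b}$
by $\pi^{\beta n/2}t^{\beta n/2-1}dt/\Gamma(\beta n/2)$, whence
\begin{equation}\label{tilt}
\mathcal{P}_\beta(t,z)=C_\beta\,t^{\frac{\beta n}{2}-1}e^{-\beta x/2}
\av{|\det A|^{2\beta}e^{-\frac\beta2t|\mathbf{u}|^2}},\qquad
C_\beta=\frac{(\beta/2)^{\beta n/2}}{\Gamma(\beta n/2)}\,c_\beta .
\end{equation}
These constants are as stated; for $\beta=1$ use
$\Gamma(\frac n2)\Gamma(\frac{n+1}2)=2^{1-n}\sqrt\pi\,(n-1)!$.

The row $\mathbf{u}$ is independent of the other rows and has the Gaussian
weight $e^{-\frac\beta2|\mathbf{u}-z\mathbf{e}|^2}$. Complete the square:
\[
|\mathbf{u}-z\mathbf{e}|^2+t|\mathbf{u}|^2
=\Big|\sqrt{1+t}\,\mathbf{u}-\frac{z\,\mathbf{e}}{\sqrt{1+t}}\Big|^2+y .
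\]
Now take $\sqrt{1+t}\,\mathbf{u}$ as the new first row. The volume element
contributes $(1+t)^{-\beta n/2}$ and $|\det A|^{2\beta}$ contributes
$(1+t)^{-\beta}$. The new row is a standard Gaussian vector shifted by
$z\mathbf{e}/\sqrt{1+t}$. This turns \eqref{tilt} into \eqref{roweq}.
\end{proof}

\subsection{Permutation symmetry}

\begin{proposition}\label{taylor}
The moment $M_n$ is a polynomial in $x$, and the average in \eqref{roweq}
equals
\begin{equation}\label{tayloreq}
\begin{cases}
M_n(x)-y\,M_{n-1}(x),&\beta=1,\\[0.5ex]
M_n(x)-\dfrac yn\,M_n'(x)+y^2M_{n-1}(x),&\beta=2.
\end{cases}
\end{equation}
For $\beta=1$ one also has $M_n'=nM_{n-1}$.
\end{proposition}

\begin{proof}
For $\zeta_i\in\F$, the average
$\av{|\det(\diag(\zeta_1,\dots,\zeta_n)-G_n)|^{2\beta}}$ is a polynomial in
the $\zeta_i$ and their conjugates. Multiplying a row of $G_n$ by a scalar of
modulus one preserves the law of $G_n$. Hence the average is a polynomial
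$F(x_1,\dots,x_n)$ in the variables $x_i=|\zeta_i|^2$. Conjugation by
permutation matrices shows that $F$ is symmetric.

Put $f(u)=F(u,x,\dots,x)$. Since $M_n(x)=F(x,\dots,x)$, symmetry and the
chain rule give
\[
f(x)=M_n(x),\qquad f'(x)=\tfrac1n M_n'(x).
\]
The determinant is affine in $\zeta_1$, with the complementary minor as its
slope. So $f$ has degree $\beta$ and leading coefficient $M_{n-1}(x)$. The
average in \eqref{roweq} is $f(x-y)$, and \eqref{tayloreq} is its Taylor
expansion in $y$. For $\beta=1$ the leading coefficient equals $f'(x)$, which
is the last assertion.
\end{proof}

\subsection{The second moment and the end of the proof}

For integers $k\ge0$ let
\[
g_k(x)=k!\sum_{j=0}^k\frac{x^j}{j!}=e^x\,\Gamma(k+1,x),
\qquad\text{so that}\quad g_k'=k\,g_{k-1}.
\]
Here and below $k\,g_{k-1}$ means zero if $k=0$.

Take $\beta=1$. The $n!$ terms in the expansion of $\det G_n$ are
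orthonormal, so $M_n(0)=n!$. Together with $M_n'=nM_{n-1}$ and $M_0=1$, this
gives $M_n=g_n$. By Proposition \ref{taylor} the average in \eqref{roweq} is
\[
g_n-y\,g_{n-1}=(n-1)!\sum_{k=0}^n\frac{x^k}{k!}\Big[n-\frac{kt}{1+t}\Big].
\]
Since $n-\frac{kt}{1+t}=N-1-k+\frac{k}{1+t}$, formula \eqref{roweq} becomes
\eqref{real}. \qed

\section{Proof of Theorem \ref{T2}}

Now $\beta=2$. From $g_{k+1}-(k+1)g_k=x^{k+1}=x(g_k-kg_{k-1})$ we get the
recurrence
\begin{equation}\label{rec}
g_{k+1}=(k+1+x)\,g_k-kx\,g_{k-1},\qquad k\ge0.
\end{equation}

\subsection{The fourth moment and formula (\ref{complex})}

\begin{proposition}\label{fourth}
For every $n\ge0$ we have $M_n=g_ng_{n+2}-g_{n+1}^2$.
\end{proposition}

\begin{proof}
For $n=0$ both sides equal $1$. For $n\ge1$, by Ginibre's theorem \cite{G},
the eigenvalues of $G_n$ taken in random order have the law
\begin{equation}\label{gin}
\frac{|\Delta(\lambda)|^2}{1!\,2!\cdots n!}\prod_{i=1}^n d\gamma(\lambda_i),
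\qquad\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i),\quad
d\gamma(\lambda)=\frac1\pi e^{-|\lambda|^2}d\lambda .
\end{equation}
Expand the Vandermonde determinant of $\lambda_1,\dots,\lambda_n,z,z'$ along
the rows of $z$ and $z'$, divide by $z'-z$, and let $z'\to z$. The result is
\[
\Delta(\lambda)\prod_{i=1}^n(z-\lambda_i)^2
=\sum_{0\le j<k\le n+1}\pm(k-j)\,z^{j+k-1}\,\Delta_{jk}(\lambda),
\]
where $\Delta_{jk}=\det(\lambda_i^{\,l})$, with $l$ running over
$\{0,\dots,n+1\}\setminus\{j,k\}$. The monomials $\lambda^l$ are orthogonal
in $L^2(\gamma)$ with squared norms $l!$. Hence the $\Delta_{jk}$ are
orthogonal in $L^2(\gamma^{\otimes n})$ with squared norms
$n!\prod_{l\ne j,k}l!$. Writing $\theta=x\frac{d}{dx}$, we obtain
\[
xM_n=\frac{n!\,(n+1)!}{2}\sum_{j,k=0}^{n+1}(k-j)^2\frac{x^{j+k}}{j!\,k!}
=\frac{g_{n+1}\,\theta^2g_{n+1}-(\theta g_{n+1})^2}{n+1}.
\]
By $g_k'=kg_{k-1}$ this reads
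\begin{equation}\label{Mn}
M_n=g_{n+1}(g_n+nx\,g_{n-1})-(n+1)x\,g_n^2 .
\end{equation}
Applying \eqref{rec} first with $k=n$ and then with $k=n+1$, we conclude that
\[
M_n=g_n\big[(n+2+x)g_{n+1}-(n+1)x\,g_n\big]-g_{n+1}^2
=g_ng_{n+2}-g_{n+1}^2. \qedhere
\]
\end{proof}

Differentiation gives $M_n'=n(g_{n-1}g_{n+2}-g_ng_{n+1})$. With $n=N-1$, the
three coefficients in \eqref{tayloreq} are therefore
\[
M_n=e^{2x}d_1^{(N+1)},\qquad \tfrac1nM_n'=e^{2x}d_2^{(N)},\qquad
M_{n-1}=e^{2x}d_1^{(N)}.
\]
Substituting them in \eqref{roweq} and using $e^{2x}e^{-(x+y)}=e^{x/(1+t)}$
proves \eqref{complex}.

\subsection{Conversion to the form (\ref{original})}

The density is now known, and it remains only to rewrite it. As
$y=x-\frac{x}{1+t}$, we have to check that
\begin{equation}\label{match}
D_2^{(N)}=d_2^{(N)}-2x\,d_1^{(N)},\qquad
D_1^{(N)}=d_1^{(N+1)}-x\,d_2^{(N)}+x^2d_1^{(N)}.
\end{equation}
Put $p=g_{n-1}$, $q=g_n$ and $s=N+x$. By \eqref{rec},
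\[
g_{n+1}=sq-nxp,\qquad g_{n+2}=(s+1)g_{n+1}-Nxq,\qquad
(n-1)x\,g_{n-2}=(s-1)p-q .
\]
Set $m=spq-nxp^2-q^2$ and $h=Npq-nxp^2$. Substitution in the definitions
gives $e^{2x}d_1^{(N)}=m$ and
\begin{align*}
e^{2x}d_2^{(N)}&=sm+h,&
e^{2x}(N-2)x\,d_2^{(N-1)}&=sm-h,\\
e^{2x}d_1^{(N+1)}&=nx(m-pq)+Nq^2,&
e^{2x}(N-2)x\,d_1^{(N-1)}&=m-pq+xp^2 .
\end{align*}
For $N=2$ both expressions in the right column vanish, in agreement with our
convention.

Multiply \eqref{match} by $e^{2x}$. Both sides of the first identity become
$(N-x)m+h$. The left and right sides of the second become
\[
Nh-sm-nxpq+nx^2p^2\qquad\text{and}\qquad Nq^2-nxpq-xm-xh .
\]
Their difference is $sh-N(m+q^2)+nx^2p^2=nxp^2(N+x-s)=0$. This completes the
proof of Theorem \ref{T2}. \qed

\end{document}
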